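\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pf}{\noindent\textbf{Proof}. }

\title{The integrable Volterra system with infinitely many species: all the limit Hamiltonians, and the periods of their orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ragnisco and Zullo have recently shown that, for two families of growth coefficients with prescribed parity, the integrable Volterra system tends to a one body Hamiltonian $P^2/2+V(Q)$ as the number of species goes to infinity. We drop every assumption on the form of the coefficients and determine all the limits. They are exactly the L\'evy--Khintchine exponents in the plane, restricted to a convex domain with a hard wall. The one body form is characterized by four scalar conditions. We then compare the period with the linearized one, at every energy and with constants independent of the number of species, and obtain sharp bounds for its thermal average. Finally, $N$ species can produce $2N-5$ critical periods, and in the infinite limit the period can be constant or oscillate between zero and infinity. No finite system behaves in either of these two ways.
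\end{abstract}

\section{Introduction}

Conservative population models go back to Lotka \cite{L} and Volterra, and their Hamiltonian structure has been studied ever since (see \cite{DFO}, and \cite{CKDB,KMQ} for recent work on integrability with finitely many species). In 1937 Volterra \cite{V} singled out an integrable $N$-species case, whose interaction matrix has rank two. In \cite{SRTZ,RZ1} this system was shown to be maximally superintegrable and was reduced to one degree of freedom. Ragnisco and Zullo \cite{RZ2} then extended the reduction to countably and uncountably many species. They took growth coefficients $\pm1/\sqrt{2N}$, imposed parity conditions on all the data, and found in the limit a Hamiltonian $P^2/2+V(Q)$. They left several questions open. Which models arise from other growth coefficients, and can they have several equilibria? What is the role of automatic sequences of signs? Is there a formula for the period, and how well does the linearized period approximate it?

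Our main result, Theorem \ref{main}, settles the first question. Whenever the reduced equations of a sequence of Volterra systems have a limit on some open set, its Hamiltonian has the form
\[
H(x)=b\cdot x+\tfrac12\,x\cdot\Sigma x+\int\big(e^{x\cdot v}-1-x\cdot v\big)\,\nu(dv),\qquad x=(P,Q),
\]
and every such function, on every convex domain where it is defined, is a limit of finite systems. The kinetic energy found in \cite{RZ2} is an instance of the Gaussian term $\Sigma$. Parity plays no role, a sequence of signs matters only through its frequencies, and a non-degenerate limit has at most one equilibrium. For the period $T(E)$ at energy $E$ above the equilibrium we prove
\[
\frac{1}{1+\frac34\rho^2E}\le \frac{T(E)}{T_0}\le 1+\tfrac12\rho^2E .
\]
Here $T_0$ is the linearized period and $\rho$ is an explicit constant; for a finite system, $\rho^2$ is at most the inverse of the smallest equilibrium population. We also show that, for given $T_0$ and $\rho$, the classical predator--prey system has the longest thermally averaged period.

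Some of the tools are classical. The representation above and the compactness argument leading to it come from the theory of infinitely divisible laws \cite{Sato}. The Laplace transform of the period was used for two species by Rothe \cite{Rothe}, who proved, as did Waldvogel \cite{W}, that in that case the period is increasing. Our sharp upper bound rests on Ball's form \cite{Ball} of the Brascamp--Lieb inequality \cite{BL}. Closest to \cite{RZ2} is \cite{disc}, where a replicator equation with a continuum of types and a fixed skew-symmetric kernel of finite rank is reduced to a finite-dimensional Hamiltonian system, with a geometric criterion for recurrence. To our knowledge, the classification of the limits and the results on the period are new.

Section 2 recalls the reduction in a form that covers any set of species. Section 3 contains the classification and its consequences for one body Hamiltonians. Section 4 deals with orbits and periods. In Section 5 we construct examples, and in Section 6 we list what remains open.

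\section{The case of a fixed set of species}

The integrable $N$-species system is
\begin{equation}\label{model}
\frac{dN_r}{dt}=\epsilon_rN_r+\sum_{s=1}^NA_{rs}N_rN_s,\qquad A_{rs}=\eta_r\epsilon_s-\epsilon_r\eta_s,\qquad \eta_r=B_r\epsilon_r .
\end{equation}
\emph{Volterra's conditions} require that the $\epsilon_r$ and $B_r$ be non-zero and the $B_r$ distinct.

To treat all sets of species at once, we label them by the points of a $\sigma$-finite measure space $(S,m)$ and replace the sum in (\ref{model}) by an integral. Let $v=(\epsilon,\eta):S\to\R^2$ be bounded and measurable, and fix a reference state $e^\kappa$ with $\int|v|e^\kappa dm<\infty$. Consider a solution $N(\cdot,t)$ with initial value $e^{\kappa+x(0)\cdot v}$, such that $\int|v|N\,dm$ is locally bounded in time. Define $x(t)=(P,Q)$ by
\[
\dot P=1-\int\eta N\,dm,\qquad \dot Q=\int\epsilon N\,dm .
\]
The equations become $\partial_t\log N=\dot x\cdot v$, so that $N=e^{\kappa+x\cdot v}$. Therefore, as in \cite{RZ1,RZ2},
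\begin{equation}\label{volt}
\dot P=-\frac{\partial H}{\partial Q},\qquad \dot Q=\frac{\partial H}{\partial P},\qquad H(x)=\int\big(e^{x\cdot v}-1\big)\mu(dv)-Q,
\end{equation}
where $\mu$ is the image of $e^\kappa m$ in $\R^2\setminus\{0\}$. Conversely, every solution of (\ref{volt}) yields a solution $e^{\kappa+x\cdot v}$ of the original system.

We call $H$ a \emph{Volterra Hamiltonian}. We call it \emph{finite} if $\mu$ consists of finitely many atoms satisfying Volterra's conditions. With the notation $g(t)=e^t-1-t$ one has
\begin{equation}\label{volt2}
H(x)=b\cdot x+\int g(x\cdot v)\,\mu(dv),\qquad b=\int v\,\mu(dv)-(0,1),
\end{equation}
so $H$ is convex. The function $H(x_0+x)-H(x_0)$ is again a Volterra Hamiltonian, with measure $e^{x_0\cdot v}\mu$. The condition imposed in \cite{RZ2}, that $\kappa$ be orthogonal to $\epsilon$ and $\eta$, is only a choice of this origin, and we shall not use it.

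\section{About the infinite limit}

\subsection{General outlook}

We first introduce the class that will turn out to contain all the limits. Take an open convex set $D\ni0$, a vector $b$, a positive semidefinite matrix $\Sigma$, and a positive Borel measure $\nu$ on $\R^2\setminus\{0\}$ such that $\int|v|^2e^{x\cdot v}\nu(dv)<\infty$ for all $x\in D$. The corresponding \emph{limit Hamiltonian} is
\begin{equation}\label{LK}
H(x)=b\cdot x+\tfrac12\,x\cdot\Sigma x+\int g(x\cdot v)\,\nu(dv)\quad (x\in D),\qquad H(x)=+\infty\quad(x\notin D).
\end{equation}
It is convex, and it is analytic in $D$, where its Hessian is a Laplace transform:
\begin{equation}\label{hess}
\nabla^2H(x)=\int e^{x\cdot v}M(dv),\qquad M=\Sigma\,\delta_0+v\otimes v\;\nu .
\end{equation}
Volterra Hamiltonians belong to this class, with $\Sigma=0$ and $D=\R^2$. The class is also invariant under a change of origin within $D$.

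We write $H_n\to H$ if $H_n$ converges to $H$ with all derivatives, uniformly on compact subsets of $D$, and tends to $+\infty$ uniformly on compact subsets of $\R^2\setminus\overline D$.

The only hypothesis we shall make on a sequence $H_n$ of Volterra Hamiltonians is
\begin{equation}\label{bdd}
\sup_n\ \sup_{|x|\le R}H_n(x)<\infty\qquad\text{for some }R>0 .
\end{equation}
It is necessary for the equations of motion to have a limit. Indeed, suppose that the vector fields converge pointwise on an open set, and move the origin into this set. By convexity $H_n(y)\le y\cdot\nabla H_n(y)$. Hence $H_n$ is bounded above at the vertices of a small triangle around the origin, and therefore inside it.

\subsection{The case of arbitrary coefficients}

Compactness will come from the following estimate.

\begin{lem}\label{moment}
If a Volterra Hamiltonian satisfies $H\le K$ for $|x|\le4\delta$, then
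\[
|b|\le \frac K{4\delta},\qquad \int|v|^2e^{\delta|v|}\mu(dv)\le \frac{CK}{\delta^2},
\]
where $C$ is an absolute constant.
\end{lem}

\pf The first bound follows from $H(x)\ge b\cdot x$. For the second, use
\[
H(x)+H(-x)=2\int\big(\cosh(x\cdot v)-1\big)\mu(dv)
\]
at $x=(4\delta,0)$ and $x=(0,4\delta)$. Since $\max(|\epsilon|,|\eta|)\ge|v|/2$, we get $\int(\cosh(2\delta|v|)-1)d\mu\le2K$. Finally, $(\cosh 2t-1)/(t^2e^t)$ has a positive lower bound for $t>0$. $\square$

\begin{thm}\label{main}
(i) Every sequence of Volterra Hamiltonians satisfying (\ref{bdd}) has a subsequence that converges to a limit Hamiltonian (\ref{LK}).

(ii) Every limit Hamiltonian is the limit of a sequence of finite Volterra Hamiltonians.
\end{thm}

\pf (i) Put $\sigma_n=|v|^2\mu_n$ and $M_n=v\otimes v\,\mu_n$. By Lemma \ref{moment}, the vectors $b_n$ are bounded, and the measures $\sigma_n$ are bounded and tight. The entries of $M_n$ are dominated by $\sigma_n$. By Prokhorov's theorem we may assume that $b_n\to b$, $M_n\to M$ and $\sigma_n\to\sigma=\operatorname{tr}M$, the last two weakly. The function $v\otimes v/|v|^2$ is continuous away from the origin. Thus $M$ has the form (\ref{hess}), with $\nu=|v|^{-2}\sigma$ on $\R^2\setminus\{0\}$ and $\Sigma=M(\{0\})\ge0$.

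Since $H_n(x)\ge b_n\cdot x$, we may also assume that $H_n(q)$ converges in $(-\infty,+\infty]$ at every rational point $q$. Let $D$ be the interior of the convex hull of the rational points where the limit is finite. It contains the disc $|x|<R$.

Let $x\in D$. By convexity $H_n$ is bounded above on a neighbourhood of $x$, and $H_n(x)$ is bounded below. Lemma \ref{moment}, applied with the origin at $x$, gives $\delta>0$ such that
\[
\sup_n\int e^{x\cdot v+\delta|v|}\sigma_n(dv)<\infty .
\]
In particular $\int e^{x\cdot v}d\sigma<\infty$, so $(D,b,\Sigma,\nu)$ defines a limit Hamiltonian $H$. Moreover, for every polynomial $p$, the functions $p(v)e^{y\cdot v}$ with $|y-x|\le\delta/2$ are uniformly integrable with respect to the $\sigma_n$. Hence $\nabla^2H_n(y)=\int e^{y\cdot v}dM_n$ converges to (\ref{hess}) with all derivatives, uniformly for these $y$. As $H_n(0)=0$ and $\nabla H_n(0)=b_n\to b$, integration along segments gives the required convergence in $D$.

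Suppose now that $x_n\to x\notin\overline D$, and that $H_n(x_n)$ is bounded above along a subsequence. Along it, $H_n$ is bounded above on the convex hull of $x_n$ and the disc $|y|\le R$. For large $n$ this hull contains a fixed open set $U$ near $x$, disjoint from $\overline D$. The limit is then finite at the rational points of $U$, so $U\subset D$, which is a contradiction.

(ii) Let $\mathcal C$ be the set of functions that can be approximated, uniformly on every bounded set, by finite sums $\sum c_r(e^{x\cdot v_r}-1)$ with $c_r>0$. It is closed under addition. It contains all linear functions and all non-negative quadratic forms, because
\[
n\big(e^{a\cdot x/n}-1\big)\to a\cdot x,\qquad n^2\big(\cosh(a\cdot x/n)-1\big)\to\tfrac12(a\cdot x)^2 .
\]
By taking Riemann sums, we see that it also contains
\[
F_k(x)=b\cdot x+\tfrac12\,x\cdot\Sigma x+\int_{1/k\le|v|\le k}g(x\cdot v)\,\nu(dv).
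\]
To produce the wall, take a dense sequence $u_j$ in the polar set $\{u: x\cdot u\le1 \text{ for all }x\in D\}$, and set
\[
W_k(x)=\sum_{j=1}^ke^{-k}\big(e^{k\,x\cdot u_j}-1\big).
\]
Then $F_k+W_k+Q\in\mathcal C$. Hence there is a Hamiltonian $H_k$ of the form (\ref{volt}), with finitely many atoms, such that $|H_k-F_k-W_k|<1/k$ for $|x|\le k$. A small displacement of the atoms enforces Volterra's conditions and preserves this inequality.

In $D$ the functions $F_k$ increase to $H$. For $x\in D$ there is $\delta>0$ with $x\cdot u_j\le1-\delta$ for all $j$, so $W_k(x)\to0$. For $x\notin\overline D$, the separation theorem gives $j$ with $x\cdot u_j>1$. Then $W_k(x)\to+\infty$, while $F_k(x)\ge b\cdot x$. Thus $H_k$ converges to $H$ pointwise off $\partial D$, and by convexity (\ref{bdd}) holds. By (i), every subsequence has a further subsequence converging in the strong sense, and its limit can only be $H$. $\square$

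\medskip
The last argument also shows that Volterra Hamiltonians which converge pointwise on $\R^2$ to a finite function converge with all derivatives. The proof of (i) gives, in addition, a criterion for convergence.

\begin{cor}
Under (\ref{bdd}), the sequence $H_n$ converges near the origin if and only if $b_n$ converges and the matrix-valued measures $v\otimes v\,\mu_n$ converge weakly. Their limits are $b$ and $\Sigma\delta_0+v\otimes v\,\nu$.
\end{cor}

Indeed, by (\ref{hess}) and the uniqueness theorem for Laplace transforms, two limits along subsequences agree near the origin exactly when they have the same $b$ and $M$.

The terms of (\ref{LK}) have a simple meaning. The measure $\nu$ describes the species whose coefficients stay finite and non-zero. The matrix $\Sigma$ is the collective effect of the species whose coefficients tend to zero. Rare species with very large coefficients can create a wall.

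\subsection{The case of a one body Hamiltonian}

We can now say exactly when the form found in \cite{RZ2} appears.

\begin{propn}\label{onebody}
Assume (\ref{bdd}). All the limits of $H_n$ along subsequences have the form $P^2/2+V(Q)$ in their domain if and only if
\begin{equation}\label{four}
\int\epsilon\,d\mu_n\to0,\qquad\int\epsilon^2d\mu_n\to1,\qquad\int\epsilon\eta\,d\mu_n\to0,\qquad\int\epsilon^4d\mu_n\to0 .
\end{equation}
The potentials obtained in this way are exactly the functions
\[
V(Q)=\alpha Q+\tfrac12\gamma Q^2+\int g(Q\eta)\,\nu(d\eta),
\]
with $\alpha\in\R$, $\gamma\ge0$ and $\int\eta^2e^{Q\eta}\nu(d\eta)<\infty$ on an open interval containing $0$.
\end{propn}

\pf The four integrals are the values at the origin of $\partial_PH_n$, $\partial_P^2H_n$, $\partial_P\partial_QH_n$ and $\partial_P^4H_n$. By Theorem \ref{main}(i) the conditions are therefore necessary. If they hold, every limit satisfies $\int\epsilon^4d\nu=0$, so $\nu$ is carried by the axis $\epsilon=0$. The other three conditions then read $b_1=0$, $\Sigma_{11}=1$ and $\Sigma_{12}=0$, which gives the stated form. Every such $V$ occurs by Theorem \ref{main}(ii). $\square$

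\medskip
In the setting of \cite{RZ2}, the functions $\eta$ and $\kappa$ are fixed and only $\epsilon$ varies. The limit can then be computed without any symmetry.

\begin{propn}\label{signs}
Let $\eta\in L^1\cap L^\infty$, $\kappa\in L^2\cap L^\infty$ and $\epsilon^{(n)}\in L^1\cap L^\infty$ on $(S,m)$. Put $V_\kappa(Q)=-Q+\int e^\kappa(e^{Q\eta}-1)\,dm$.

(a) If $\|\epsilon^{(n)}\|_\infty\to0$ and $\|\epsilon^{(n)}\|_2\to1$, then pointwise
\[
H_n(P,Q)-P\int\epsilon^{(n)}dm\ \longrightarrow\ \tfrac12P^2+V_\kappa(Q).
\]
In particular, $H_n$ converges if and only if $\int\epsilon^{(n)}dm$ does.

(b) Let $s:S\to\{-1,0,1\}$ be measurable, and let $S_n$ be sets of finite measure increasing to $S$. Let $\epsilon^{(n)}=s/\sqrt{L_n}$ on $S_n$ and $\epsilon^{(n)}=0$ elsewhere, with $L_n\to\infty$. Suppose that the measures $m_n^\pm$ of the sets $S_n\cap\{s=\pm1\}$ satisfy $m_n^\pm/L_n\to f_\pm\in(0,\infty)$. Then there are numbers $P_n$ such that
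\[
H_n(P_n+P,Q)-H_n(P_n,0)\ \longrightarrow\ \sqrt{f_+f_-}\,P^2+V_{\kappa+ps}(Q),\qquad p=\tfrac12\log(f_-/f_+).
\]
\end{propn}

\pf (a) Writing $\epsilon$ for $\epsilon^{(n)}$, we have
\begin{equation}\label{split}
H_n+Q=\int e^{\kappa+P\epsilon}(e^{Q\eta}-1)\,dm+\int(e^\kappa-1)(e^{P\epsilon}-1)\,dm+\int(e^{P\epsilon}-1)\,dm .
\end{equation}
The first term tends to $V_\kappa+Q$ by dominated convergence. The functions $e^{P\epsilon}-1$ are bounded in $L^2$ and tend to zero uniformly, so they tend to zero weakly in $L^2$. Since $e^\kappa-1\in L^2$, the second term tends to zero. The third is $P\int\epsilon\,dm+\frac12P^2\|\epsilon\|_2^2+O(\|\epsilon\|_\infty)$.

(b) Take $P_n=p_n\sqrt{L_n}$ with $p_n=\frac12\log(m_n^-/m_n^+)$. The translation multiplies each integrand in (\ref{split}) by $w_n=e^{P_n\epsilon}$, which is uniformly bounded and tends to $e^{ps}$ pointwise. The argument of (a) applies, now with
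\[
\int w_n\epsilon\,dm=0,\qquad \int w_n\epsilon^2dm=\frac{2\sqrt{m_n^+m_n^-}}{L_n}\to2\sqrt{f_+f_-}.\qquad\square
\]

\begin{rem}
The even and odd cases of \cite{RZ2}, both discrete and continuous, are the instances of (a) in which $\int\epsilon^{(n)}dm\to0$. By (b), after a change of origin, a sequence of signs only needs to have partial sums $o(N)$, instead of the $o(\sqrt N)$ required there. The Rudin--Shapiro sequence, whose partial sums are $O(\sqrt N)$ \cite{AS}, and almost every sequence of independent fair signs thus give the same Hamiltonian $P^2/2+V_\kappa(Q)$.
\end{rem}

\section{About the orbits and their periods}

\subsection{General outlook}

By (\ref{hess}), the kernel of $\nabla^2H(x)$ does not depend on $x\in D$. We call $H$ \emph{non-degenerate} if this kernel is trivial. For a Volterra Hamiltonian this means that the interaction has rank two. When $D=\R^2$, monotone convergence gives the slope at infinity in the direction of a unit vector $u$:
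\begin{equation}\label{slope}
\Lambda(u)=\lim_{t\to+\infty}\frac{H(tu)}t=
\begin{cases}
b\cdot u+\int|u\cdot v|\,d\nu&\text{if $\Sigma u=0$ and $u\cdot v\le0$ $\nu$-a.e.,}\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}

\begin{propn}\label{orbits}
A degenerate limit Hamiltonian has no non-constant periodic orbit. A non-degenerate one has at most one equilibrium, which is a center. If moreover $D=\R^2$, the equilibrium exists if and only if $\Lambda(u)>0$ for all $u$. In that case all the other orbits are periodic, and otherwise none is.
\end{propn}

\pf If $u$ lies in the kernel of the Hessian, then $u\cdot\nabla H$ is constant. The coordinate orthogonal to $u$ is then affine in time. A periodic orbit would have to lie on a line, and so it is constant.

A non-degenerate $H$ is strictly convex, so a critical point is its unique, non-degenerate minimum. Let $D=\R^2$. If the minimum exists, $H$ grows at least linearly and $\Lambda>0$. If $\Lambda>0$, the closed convex sets $\{H\le E\}$ contain no ray and are compact. The minimum then exists, and the other level sets are regular closed curves. Finally, a periodic orbit always encloses an equilibrium. $\square$

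\medskip
So no choice of the coefficients produces several isolated equilibria.

Let $\cA(E)$ be the area of $\{H\le E\}$. If this set is compact in $D$ and $E>\inf H$, its boundary is a periodic orbit. By the coarea formula, its period is
\[
T(E)=\oint\frac{ds}{|\nabla H|}=\cA'(E).
\]
The Brunn--Minkowski inequality \cite{Sch} states that the square root of the area is concave under Minkowski combinations of planar convex sets. Since $H$ is convex, it follows that $\sqrt{\cA}$ is concave for $E>\inf H$. This lets us pass to the limit in the periods, even when the orbits reach the wall.

\begin{propn}\label{conv}
Let $H_n$ be limit Hamiltonians with domain $\R^2$, for instance Volterra Hamiltonians, and let $H_n\to H$.

(a) If $x(t)$, $0\le t\le\tau$, is a motion of $H$ in $D$, the motions of $H_n$ with $x_n(0)\to x(0)$ converge to it uniformly on $[0,\tau]$.

(b) Let $\inf H<E<E'$, with $\{H\le E'\}$ bounded. For large $n$ the curve $\{H_n=E\}$ is a periodic orbit. Its period tends to $\cA'(E)$ whenever this derivative exists, which is the case for all but countably many such $E$.
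\end{propn}

\pf Part (a) is the continuous dependence of solutions on the vector field, since the fields converge in $C^1$ near the orbit.

For (b), take a closed disc $U\subset D$ on which $H<E$, and a large circle that surrounds $U$ and stays at positive distance from $\{H\le E'\}$. For large $n$ one has $H_n>E'$ on the circle. Otherwise, along a subsequence, there would be points $y_n\to y$ of the circle with $H_n\le E'$ on the convex hull of $y_n$ and $U$. These hulls eventually contain a fixed open set arbitrarily close to $y$, and there $H\le E'$ off $\partial D$. This is impossible.

By convexity, the sets $\{H_n\le E'\}$ then lie inside the circle, and $\{H_n=E\}$ is a periodic orbit. For $\inf H<e<E'$, the sets $\{H=e\}$ and $\partial D$ have zero area, so $\cA_n(e)\to\cA(e)$ by dominated convergence. Finally, the derivatives of the concave functions $\sqrt{\cA_n}$ converge wherever the limit is differentiable. $\square$

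\subsection{The case of bounded coefficients}

In this subsection $H$ is non-degenerate, $D=\R^2$, $\nu$ has bounded support, and there is an equilibrium. This covers every Volterra system of rank two with an equilibrium, and the limits of Proposition \ref{signs} that have one. We put the equilibrium at the origin, so that $b=0$ and $\min H=0$, and we set
\begin{equation}\label{rho}
G=\nabla^2H(0),\qquad T_0=\frac{2\pi}{\sqrt{\det G}},\qquad \rho^2=\sup_{v\in\operatorname{supp}\nu}v\cdot G^{-1}v,
\end{equation}
with $\rho=0$ if $\nu=0$. For a finite system $\nu=\sum z_r\delta_{v_r}$, where the $z_r$ are the equilibrium populations, and
\[
E=\sum_r\Big(N_r-z_r-z_r\log\frac{N_r}{z_r}\Big),\qquad \det G=\sum_{r<s}z_rz_sA_{rs}^2,\qquad\rho^2\le\frac1{\min_rz_r}.
\]
The last inequality follows from $G\ge z_r\,v_r\otimes v_r$.

If $\rho=0$, the motion is harmonic and $T=T_0$. If $\rho>0$, the function $\rho^2H(G^{-1/2}x/\rho)$ is of the same type, with $G=I$ and $\rho=1$. By the formula $T=\cA'$, this replacement preserves $T/T_0$ and changes $E$ into $\rho^2E$. In the proofs we may therefore assume
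\begin{equation}\label{norm}
G=I,\qquad T_0=2\pi,\qquad|v|\le1\quad\nu\text{-a.e.}
\end{equation}

We shall estimate the period by pairing opposite rays, for which we need the following lemma. Put $\phi(t)=g(t)/t^2=\int_0^1(1-\tau)e^{\tau t}d\tau$.

\begin{lem}\label{rays}
Let $\chi$ be a probability measure on $[-1,1]$, and let $h(r)=r^2\int\phi(rs)\chi(ds)$. For $E>0$ define $r_\pm>0$ by $h(\pm r_\pm)=E$, and put $p_\pm=|h'(\pm r_\pm)|$. Then
\[
\frac1{1+\frac34E}\le F:=\frac12\Big(\frac{r_+}{p_+}+\frac{r_-}{p_-}\Big)\le1+\frac E2 .
\]
\end{lem}

\pf Since $g'(t)=g(t)+t$, we have
\begin{equation}\label{theta}
h'(r)=r+\theta(r)h(r),
\end{equation}
where $\theta(r)$ is the mean of $s$ under the probability measure proportional to $\phi(rs)\chi(ds)$. We first show that
\begin{equation}\label{thetab}
|\theta|\le1,\qquad0\le\theta'\le\tfrac12 .
\end{equation}
The first bound is clear. The derivative $\theta'(r)$ is the covariance, under the same measure, of $s$ and $f(s)=s\psi(rs)$, where $\psi=\phi'/\phi$. A direct computation gives
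\[
\big(t\psi(t)\big)'=\Big(\frac{tg'(t)}{g(t)}\Big)'=\frac{e^t\big(4\sinh^2(t/2)-t^2\big)}{g(t)^2}\ge0 .
\]
Thus $f$ is increasing, and the covariance is non-negative.

Next, $\psi(t)$ is the mean of $\tau\in[0,1]$ for the weight $(1-\tau)e^{\tau t}$. It is at most the mean for the weight $e^{\tau t}$, and the latter means at $t$ and $-t$ add up to $1$. Hence $f(1)-f(-1)=\psi(r)+\psi(-r)\le1$. The standard deviations of $s$ and $f$ are then at most $1$ and $1/2$, which proves (\ref{thetab}).

Put $\theta_\pm=\theta(\pm r_\pm)$, so that $\theta_-\le\theta_+$. By (\ref{theta}), $p_+=r_++\theta_+E$ and $p_-=r_--\theta_-E$.

\emph{Upper bound.} We have
\[
F=1+\frac E2\,X,\qquad X=\frac{\theta_-}{p_-}-\frac{\theta_+}{p_+},
\]
and we must prove $X\le1$. If $\theta_-\le0\le\theta_+$, then $X\le0$. The remaining two cases are exchanged by the reflection $s\to-s$, so assume $0\le\theta_-\le\theta_+$. By (\ref{theta}) and (\ref{thetab}), the function $h-r^2/2$ is non-decreasing on $[-r_-,\infty)$. It vanishes at $0$, so $r_+^2\le2E\le r_-^2$. From $e^{-|r|}\le h''(r)\le e^{|r|}$ we get
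\[
p_-\ge1-e^{-r_-},\qquad p_+\le e^{r_+}-1\le e^{r_-}-1 .
\]
Therefore
\[
X\le\theta_-\Big(\frac1{p_-}-\frac1{p_+}\Big)\le\theta_-\Big(\frac1{1-e^{-r_-}}-\frac1{e^{r_-}-1}\Big)=\theta_-\le1 .
\]

\emph{Lower bound.} By (\ref{thetab}), $\theta_+\le\theta(0)+r_+/2$ and $\theta_-\ge\theta(0)-r_-/2$. The inequality between the harmonic and arithmetic means gives
\begin{equation}\label{low}
\frac1F\le\frac12\Big(\frac{p_+}{r_+}+\frac{p_-}{r_-}\Big)=1+\frac E2\Big(\frac{\theta_+}{r_+}-\frac{\theta_-}{r_-}\Big)\le1+\frac E2\Big(1+\Big|\frac1{r_+}-\frac1{r_-}\Big|\Big).
\end{equation}
For $r>0$ one has $(2-r)\phi(r)\le1$, by comparison of power series. One also has $(2+r)\phi(-r)\ge1$, which is equivalent to $\tanh(r/2)\le r/2$. As $\phi$ is increasing, $\phi(-r_\pm)\le E/r_\pm^2\le\phi(r_\pm)$. It follows that
\[
\Big|\frac1E-\frac2{r_\pm^2}\Big|\le\frac1{r_\pm}.
\]
Hence $2|r_+^{-2}-r_-^{-2}|\le r_+^{-1}+r_-^{-1}$, that is, $|r_+^{-1}-r_-^{-1}|\le1/2$. Inserting this in (\ref{low}) concludes the proof. $\square$

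\begin{thm}\label{period}
For every $E>0$, whatever the number of species,
\[
\frac1{1+\frac34\rho^2E}\le\frac{T(E)}{T_0}\le1+\frac12\rho^2E .
\]
\end{thm}

\pf Assume (\ref{norm}) and let $u=(\cos\alpha,\sin\alpha)$. The function $h(r)=H(ru)$ has the form required in Lemma \ref{rays}. The measure $\chi$ is the sum of $(u\cdot\Sigma u)\delta_0$ and the image of $(u\cdot v)^2\nu$ under $v\mapsto u\cdot v$, and its mass is $u\cdot Gu=1$. Differentiating $\cA=\frac12\int_0^\pi(r_+^2+r_-^2)\,d\alpha$ with respect to $E$ gives $T=2\int_0^\pi F\,d\alpha$. Thus $T/T_0$ is an average of $F$. $\square$

\medskip
Optimal bounds are available for the thermal average of the period,
\[
\overline T(\beta)=\beta\int_0^\infty e^{-\beta E}T(E)\,dE=\beta\int_{\R^2}e^{-\beta H}dx,\qquad\beta>0 .
\]
We use the following inequality \cite{Ball,BL}. If $u_r\in\R^2$ are unit vectors, $c_r>0$ and $\sum c_ru_r\otimes u_r=I$, then for non-negative integrable functions $f_r$
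\begin{equation}\label{BLI}
\int_{\R^2}\prod_rf_r(x\cdot u_r)^{c_r}dx\le\prod_r\Big(\int_\R f_r\Big)^{c_r}.
\end{equation}
We also use Binet's function $J$, defined by $\Gamma(y)=\sqrt{2\pi}\,y^{y-1/2}e^{-y+J(y)}$. It is positive and decreasing for $y>0$, and $J(y)\sim1/(12y)$ at infinity \cite{WW}. As usual, $I_0$ is the modified Bessel function.

\begin{thm}\label{sharp}
Let $\rho>0$ and $\lambda=\beta/\rho^2$. Then
\[
\lambda\int_0^\infty e^{-2\lambda(I_0(r)-1)}\,r\,dr\ \le\ \frac{\overline T(\beta)}{T_0}\ \le\ e^{2J(\lambda)}.
\]
Equality holds on the right for two species with $z_1=z_2$. It holds on the left when $\Sigma=0$ and $\nu$ is uniform on a circle centred at the origin.
\end{thm}

\pf Assume (\ref{norm}), so that $\beta=\lambda$. The mean of $g(x\cdot v)$ over the circle $|x|=r$ is $I_0(r|v|)-1\le|v|^2(I_0(r)-1)$. The mean of $\frac12x\cdot\Sigma x$ is $\frac14r^2\operatorname{tr}\Sigma\le(I_0(r)-1)\operatorname{tr}\Sigma$. Since $\operatorname{tr}G=2$, the mean of $H$ is at most $2(I_0(r)-1)$. Jensen's inequality on each circle gives the lower bound. For the uniform measure, $H=2(I_0(|x|)-1)$ and equality holds.

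For the upper bound, suppose first that $H=\sum z_rg(x\cdot v_r)$ is a finite sum. Put $a_r=|v_r|\le1$, $u_r=v_r/a_r$ and $c_r=z_ra_r^2$. Then $\sum c_ru_r\otimes u_r=I$ and $\sum c_r=2$. The function $e^{-\lambda H}$ is the integrand on the left of (\ref{BLI}) for $f_r(s)=\exp(-\lambda g(a_rs)/a_r^2)$. Euler's integral gives
\[
\int_\R f_r=\sqrt{2\pi/\lambda}\;e^{J(\lambda/a_r^2)}\le\sqrt{2\pi/\lambda}\;e^{J(\lambda)},
\]
and the bound follows. With two species, the $u_r$ are orthonormal and $c_r=1$, so (\ref{BLI}) is an equality. If $z_1=z_2$, then also $a_1=a_2=1$.

In general, we approximate $H$ pointwise by such sums, with $|v_r|\le1$ and with Hessians $G_n\to I$ at the origin. For $\nu$ we use truncation near $v=0$ and Riemann sums, and we replace each square $\frac12(a\cdot x)^2$ by $n^2g(a\cdot x/n)$. The approximations satisfy $T_{0,n}\to2\pi$ and $\limsup\rho_n\le1$, so Fatou's lemma gives the bound for $H$. $\square$

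\begin{cor}
One has $-\rho^2/4\le T'(0)/T_0\le\rho^2/6$, and both bounds are attained.
\end{cor}

Indeed, the period function of a non-degenerate analytic Hamiltonian center is analytic at $E=0$, so $\overline T=T_0+T'(0)/\beta+O(\beta^{-2})$ as $\beta\to\infty$. The two bounds in Theorem \ref{sharp} are $1-1/(4\lambda)+o(1/\lambda)$ and $1+1/(6\lambda)+o(1/\lambda)$. Also, $e^{2J(\lambda)}\sim1/(2\pi\lambda)$ as $\lambda\to0$, so the linear growth in Theorem \ref{period} cannot be improved.

\begin{rem}
For $N$ species the Laplace transform of the period is explicit:
\[
\int_0^\infty e^{-\beta E}T(E)\,dE=\frac1{(2\pi)^{N-2}\,\omega}\int_{\operatorname{Ker}A}\prod_{r=1}^N\frac{e^{\beta z_r}\,\Gamma(\beta z_r+ik_r)}{(\beta z_r)^{\beta z_r+ik_r}}\;dk,
\]
where $\omega^2=|\epsilon|^2|\eta|^2-(\epsilon,\eta)^2$. For $N=2$ this is Rothe's product of two Gamma functions \cite{Rothe}.
\end{rem}

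To see this, note that $x\mapsto(x\cdot v_r)_r$ maps $\R^2$ onto $\operatorname{Im}A$ with Jacobian $\omega$. The left side is thus $1/\omega$ times the integral over $\operatorname{Im}A$ of the Schwartz function $\prod_re^{-\beta z_rg(y_r)}$. This integral is $(2\pi)^{2-N}$ times the integral of the Fourier transform over the orthogonal subspace $\operatorname{Ker}A$, and the Fourier transform is the product displayed above.

\subsection{The case of high energies}

\begin{propn}\label{high}
Let $H$ be a non-degenerate limit Hamiltonian on $\R^2$ with its equilibrium at the origin, and let $E\to\infty$.

(a) If $\Lambda(u)<\infty$ for some $u$, then $T(E)\to\infty$.

(b) If $\cA(E)=o(E)$, then $T(E)\to0$.

(c) For a Volterra Hamiltonian, $T(E)\to\infty$ if $\mu$ is carried by a closed half-plane whose boundary passes through the origin, and $T(E)\to0$ otherwise.
\end{propn}

\pf (a) By (\ref{slope}), $u\cdot\nabla H(x)=\int|u\cdot v|(1-e^{x\cdot v})\,d\nu\le\Lambda(u)$ everywhere. The left side is the velocity of the coordinate orthogonal to $u$, suitably oriented. Hence $T(E)$ is at least the width of the orbit in that coordinate, divided by $\Lambda(u)$. This width tends to infinity, because the sets $\{H\le E\}$ exhaust the plane.

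(b) Since $\sqrt\cA$ is concave and vanishes at $0$, one has $T=\cA'\le2\cA/E$.

(c) In the first case (a) applies, because $\int|v|\,d\mu<\infty$. In the second, $\int\max(u\cdot v,0)^3d\mu$ is continuous and positive on the unit circle. Since $g(t)\ge\max(t,0)^3/6$, we get $H(x)\ge c|x|^3$ for some $c>0$, and (b) applies. $\square$

\section{Some examples}

By Proposition \ref{high}(c), the period of a Volterra system with bounded coefficients always tends to $0$ or to $\infty$. We now show that limit Hamiltonians escape this alternative, and we draw consequences for finite systems.

\subsection{An example with many critical periods}

\begin{thm}\label{wild}
(a) There is a limit Hamiltonian on $\R^2$, with $\Sigma=0$ and countably many species, whose non-constant orbits are all periodic and satisfy
\[
\liminf_{E\to\infty}T(E)=0,\qquad\limsup_{E\to\infty}T(E)=\infty .
\]

(b) For every $N\ge3$ there is an $N$-species system (\ref{model}), satisfying Volterra's conditions, whose period function has at least $2N-5$ local extrema.
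\end{thm}

\pf Consider the limit Hamiltonians
\[
K_k=\tfrac12g(P)+\tfrac12g(-P)+\sum_{j=1}^k\frac{\delta_j}{a_j^2}\,g(a_jQ),\qquad0<\delta_j\le2^{1-j},\quad0<a_j\le1 .
\]
They have finite slope in the direction $(0,-1)$, so their periods tend to infinity by Proposition \ref{high}(a). We choose the parameters, and energies $E_i>0$ with $E_{i+1}>E_i+1$, so that the period of $K_k$ satisfies
\begin{equation}\label{zigzag}
T(E_i)<\frac7{i+1}\quad(i\text{ even}),\qquad T(E_i)>7i\quad(i\text{ odd})
\end{equation}
for $0\le i\le2k-1$. For $k=1$, take $\delta_1=a_1=1$. Then $T_0=2\pi<7$, and it suffices to take $E_0$ small and $E_1$ large.

Suppose that $K_k$ has been chosen. By Proposition \ref{conv}(b), the inequalities obtained so far also hold for $K_k+\frac12\delta_{k+1}Q^2$, provided $\delta_{k+1}$ is small. For this Hamiltonian $\cA(E)=O(\sqrt E\log E)$, so Proposition \ref{high}(b) provides $E_{2k}$. As $a\to0$ one has $g(aQ)/a^2\to Q^2/2$. Hence, for small $a_{k+1}$, all these inequalities hold for $K_{k+1}$. Its period tends to infinity, which provides $E_{2k+1}$.

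(a) Since $\sum\delta_j<\infty$ and $a_j\le1$, the $K_k$ converge to a non-degenerate limit Hamiltonian on $\R^2$, with $\Sigma=0$ and an equilibrium at the origin. Its non-constant orbits are periodic by Proposition \ref{orbits}. By Proposition \ref{conv}(b), it satisfies (\ref{zigzag}) for all $i$, with weak inequalities.

(b) Take $k=N-2$, so that $K_k$ has $N$ atoms. Move the two atoms $(\pm1,0)$ to $(\pm1,-\delta)$, with $\delta>0$ so small that (\ref{zigzag}) is preserved and $c=\sum_j\delta_j/a_j-\delta>0$. The resulting function is
\[
\sum_{r=1}^Nz_r\big(e^{x\cdot v_r}-1\big)-cQ .
\]
In the canonical coordinates $(P/c,\,cQ)$ it is a Volterra Hamiltonian. Its atoms lie in no closed half-plane through the origin, so $T\to0$ by Proposition \ref{high}(c). We can thus add an energy $E_{2k}$ satisfying (\ref{zigzag}). A further small displacement of the atoms enforces Volterra's conditions and preserves these finitely many inequalities.

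The period now has a local maximum, larger than $7$, in each of the $k$ intervals $(E_{2j},E_{2j+2})$. It has a local minimum, smaller than $7$, in each of the $k-1$ intervals $(E_{2j-1},E_{2j+1})$. This gives $2k-1=2N-5$ local extrema. $\square$

\medskip
The monotonicity theorem of Rothe and Waldvogel therefore fails as soon as there are three species.

\subsection{An example with constant period}

Take $D=\{Q<1\}$, $b=0$ and $\Sigma=I$. Let $\nu$ be the measure $\frac12\eta e^{-\eta}d\eta$ on the half-line $\epsilon=0$, $\eta>0$. Since
\[
\int_0^\infty g(Q\eta)\,\eta e^{-\eta}d\eta=\frac1{(1-Q)^2}-1-2Q,
\]
formula (\ref{LK}) becomes
\[
H=\frac{P^2}2+\frac{(1-Q)^2}2+\frac1{2(1-Q)^2}-1 .
\]
This is the isotonic oscillator, which is well known to be isochronous \cite{CV}. In fact $w=(1-Q)^2$ obeys $\ddot w=4(E+1)-4w$, so all the orbits have period $\pi$. By Theorem \ref{main}(ii) and Proposition \ref{conv}, there are finite Volterra systems whose motions converge to this nonlinear oscillator, and whose periods converge to $\pi$ at every energy $E>0$. None of them is isochronous, by Proposition \ref{high}(c).

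\subsection{An example with a wall}

Let $\ell$ be a positive concave function on a bounded open interval $I\ni0$. Take $H=Q$ on the convex domain
\[
D=\{(P,Q):\ Q\in I,\ |P|<\ell(Q)/2\}.
\]
Here $\cA'(E)=\ell(E)$ for $E\in I$. By Theorem \ref{main}(ii) and Proposition \ref{conv}(b), $\ell$ is the pointwise limit of the period functions of a sequence of finite Volterra systems. The value $\ell(E)$ is the time needed to cross $D$ along the line $Q=E$, so the return along the wall takes no time in the limit.

\section{Concluding remarks}

We have determined all the infinite limits of the integrable Volterra system, under a boundedness hypothesis that is necessary for the equations of motion to converge. The one body Hamiltonians of \cite{RZ2} form a subfamily, singled out by the conditions (\ref{four}). Neither parity nor the arithmetic structure of the growth coefficients is needed to obtain them.

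The phase portrait remains simple in the whole class, since convexity allows at most one isolated equilibrium. What the infinite limit enriches is the dependence of the period on the energy. It can become constant, or it can oscillate between zero and infinity, and no finite system does either. At the same time, when the coefficients are bounded, the relative error of the linearized period is at most $\frac34\rho^2E$, regardless of the number of species.

Some questions remain. We have an explicit formula for the Laplace transform of the period, but no closed form for the period itself. Theorem \ref{sharp} shows that the predator--prey system and the isotropic continuum are extremal on average, and we have not proved that they are extremal at each energy. Doing so would give the optimal form of Theorem \ref{period}. Finally, we do not know whether $2N-5$ is the largest number of critical periods that $N\ge3$ species can produce.

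\end{document}
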